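\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{propos}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\numberwithin{equation}{section}

\begin{document}

\title{Spectral fluctuations for the Anderson model on $\Z^d$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grinshpon and White proved that polynomial linear statistics of the Anderson
model on $\Z^d$ have Gaussian fluctuations, and determined exactly when the
limiting variance is zero. We give a short, self-contained proof of their
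whole theorem, using the central limit theorem for iid variables and Bessel's
inequality. A single explicit lower bound on the variance covers every degree
and every distribution of the potential, and shows why the exceptional degrees
are $2$, $3$ and $5$.
\end{abstract}

\section{Introduction}

This paper concerns the fluctuations of the eigenvalues of the Anderson model
in a large cube. For $n\in\Z^d$ put $|n|=|n_1|+\dots+|n_d|$. The model is the
random operator $H=\Delta+V$ on $\ell^2(\Z^d)$, where
$$(\Delta u)_n=\sum_{|n'-n|=1}u_{n'},\qquad (Vu)_n=X_nu_n.$$
The $X_n$ are independent real random variables with a common distribution
$\rho$, all of whose moments are finite. We do not need them to be centered.

For a finite set $\Lambda\subset\Z^d$, let $H_\Lambda$ be the matrix
$(H_{n,n'})_{n,n'\in\Lambda}$, and abbreviate it to $H_L$ when
$\Lambda=\{-L,\dots,L\}^d$. The \emph{linear statistic} of a polynomial $f$ is
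$\Tr f(H_L)$, the sum of $f$ over the eigenvalues of $H_L$. We write
$\mathcal N(0,\sigma^2)$ for the centered normal law of variance $\sigma^2$.
For $\sigma=0$ this is the point mass at $0$, which we call \emph{degenerate}.

Our goal is a short proof of the following result.

\begin{thm}[Grinshpon--White {\cite[Theorem 1.1]{GW}}]\label{main}
For every non-constant $f\in\R[x]$ there is $\sigma(f)\in[0,\infty)$ such that
$$\frac{\Tr f(H_L)-\E[\Tr f(H_L)]}{(2L+1)^{d/2}}
\longrightarrow\mathcal N(0,\sigma(f)^2)$$
in distribution as $L\to\infty$. Moreover:
\begin{enumerate}
\item If $\supp\rho$ has at least four points, then $\sigma(f)>0$.
\item If $\supp\rho$ consists of two points $a,b$, then $\sigma(f)=0$ exactly
when $f\in\spn_\R\{1,g_2,g_3,g_5\}$.
\item If $\supp\rho$ consists of three points $a,b,c$, then $\sigma(f)=0$
exactly when $f\in\spn_\R\{1,\widetilde g_3\}$.
\end{enumerate}
Here, with $t=(a+b)/2$ and $w=(a-b)/2$,
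\begin{align*}
g_2(x)&=(x-a)(x-b),\\
g_3(x)&=(x-a)(x-b)(x+a+b)-6dx,\\
g_5(x)&=(x-t)^5-(w^4+20dw^2+60d^2-30d)(x-t),\\
\widetilde g_3(x)&=(x-a)(x-b)(x-c)-6dx.
\end{align*}
\end{thm}

Remark \ref{compare} compares these polynomials with those of \cite{GW}, and
corrects one coefficient there.

In dimension one, central limit theorems (CLTs) were obtained by Reznikova
\cite{Rez} for the eigenvalue counting function, by Kirsch and Pastur
\cite{KP} for the resolvent, and by Pastur and Shcherbina \cite{PS} for smooth
test functions. Decaying potentials were treated in \cite{BGW,MMMN}. In general
dimension, Dolai \cite{Dolai} extended the CLT to $C^1$ functions with
polynomially bounded derivative, under a growth condition on the moments, and
showed that the variance is positive for strictly monotone test functions. That
work takes the polynomial CLT from \cite{GW}, whose proof of Theorem
\ref{main} is the only one we know of.

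The proof in \cite{GW} compares the trace with a stationary sum of monomials.
It then establishes a CLT for finitely dependent fields by induction on $d$,
from theorems of Hoeffding--Robbins \cite{HR} and Neumann \cite{Neumann}.
Positivity of the variance is handled by three separate arguments: one for
degrees other than $2,3,5$, one for degrees $2$ and $3$, and one for degree
$5$. The last two use a table of path counts and computations in quotients of
polynomial rings, and degree $5$ also needs an auxiliary model in $3^d$
variables.

We use none of these steps. Cutting the cube into independent smaller cubes, in
the spirit of Bernstein's block method \cite{Bernstein}, gives the CLT and the
convergence of the variance from one estimate. For positivity we start from an
idea of \cite[Proposition 4.1]{GW}, which follows \cite{BGW}: in degrees other
than $2,3,5$, one looks at a monomial in at most three collinear sites that a
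path of length $\deg f$ can only just produce. Our observation is that the
sites may be allowed to coincide, if powers of $X_n$ are replaced by orthogonal
polynomials of $\rho$. (Products of these are a standard tool, closely related
to the Hoeffding decomposition \cite{Hoeffding}.) Bessel's inequality then
treats all degrees at once, and $2,3,5$ are the degrees in which sites
coincide. It only remains to check that the four polynomials above are
degenerate.

Section 2 recalls the path expansion and the orthogonal polynomials. Section 3
proves the CLT. Section 4 identifies the degenerate cases and ends with the
proof of Theorem \ref{main}.

\section{Definitions and preliminaries}

Throughout, $f(x)=\sum_{k=0}^m f_kx^k$ has degree $m\ge1$, and
$\|Y\|=\E[Y^2]^{1/2}$. Let $Q_N=\{1,\dots,N\}^d$ and
$$S(\Lambda)=\Tr f(H_\Lambda)-\E[\Tr f(H_\Lambda)],\qquad
Z_N=N^{-d/2}S(Q_N).$$
By translation invariance, the random variable in Theorem \ref{main} has the
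law of $Z_{2L+1}$.

\begin{defin}
A \emph{closed path} of length $k\ge0$ is a sequence $y=(y_0,\dots,y_k)$ in
$\Z^d$ with $y_k=y_0$, in which every step is either a \emph{jump}
($|y_j-y_{j-1}|=1$) or a \emph{stay} ($y_j=y_{j-1}$). We write $k(y)$ for its
length and $\beta_n(y)$ for its number of stays at $n$, and we set
$X^{\beta(y)}=\prod_nX_n^{\beta_n(y)}$.
\end{defin}

In a product of matrix entries of $H_\Lambda$, a jump contributes $1$ and a
stay at $n$ contributes $X_n$. Therefore
\begin{equation}\label{paths}
\Tr f(H_\Lambda)=\sum_y f_{k(y)}X^{\beta(y)},
\end{equation}
where $y$ runs over the closed paths in $\Lambda$ of length at most $m$.

\begin{defin}
For $j\ge0$, let $p_j$ be a monic polynomial of degree $j$ that is orthogonal
in $L^2(\rho)$ to all polynomials of lower degree, and let
$h_j=\E[p_j(X_0)^2]$.
\end{defin}

Such a polynomial always exists: subtract from $x^j$ its orthogonal projection
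on the span of the lower powers. We have $p_0=1$, $h_0=1$, and
\begin{equation}\label{orth}
\E[p_j(X_0)X_0^k]=\begin{cases}0,&k<j,\\ h_j,&k=j.\end{cases}
\end{equation}
Since $p_j$ has at most $j$ zeros,
\begin{equation}\label{hpos}
h_j>0\quad\text{whenever $\supp\rho$ has more than $j$ points.}
\end{equation}

\section{A central limit theorem by cutting into cubes}

For $N\ge\ell>2m$, put $M=\lfloor N/\ell\rfloor$ and choose disjoint translates
$C_1,\dots,C_{M^d}$ of $Q_\ell$ inside $Q_N$. We approximate $Z_N$ by
$$Z_{N,\ell}=N^{-d/2}\sum_{j=1}^{M^d}S(C_j),$$
whose summands $S(C_j)$ are independent copies of $S(Q_\ell)$.

\begin{lem}\label{cut}
The numbers $\varepsilon_\ell=\limsup_{N\to\infty}\|Z_N-Z_{N,\ell}\|$ tend to
$0$ as $\ell\to\infty$.
\end{lem}

\begin{proof}
By \eqref{paths},
$$\Tr f(H_{Q_N})-\sum_j\Tr f(H_{C_j})=\sum_{n\in Q_N}D_n,$$
where $D_n$ is the contribution of the paths that start at $n$ and lie in
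$Q_N$, but not in a single $C_j$. Each $D_n$ is a sum of boundedly many terms
$f_{k(y)}X^{\beta(y)}$ of degree at most $m$. Hence $\Var D_n\le K$, with $K$
depending only on $f$, $d$ and $\rho$.

These paths stay within distance $m$ of $n$. It follows that $D_n$ and $D_{n'}$
are independent when $|n-n'|>2m$. It also follows that $D_n=0$ when
$n+\{-m,\dots,m\}^d$ lies in some $C_j$, which holds for $M^d(\ell-2m)^d$ sites
$n$. Bounding each non-zero covariance by $K$, we get
$$\|Z_N-Z_{N,\ell}\|^2=N^{-d}\Var\Big(\sum_nD_n\Big)
\le K(4m+1)^d\,\frac{N^d-M^d(\ell-2m)^d}{N^d}.$$
As $N\to\infty$ the fraction tends to $1-(1-2m/\ell)^d$, which tends to $0$ as
$\ell\to\infty$.
\end{proof}

\begin{propos}\label{clt}
The limit $\sigma(f)=\lim_{N\to\infty}\|Z_N\|$ exists and is finite, and $Z_N$
converges in distribution to $\mathcal N(0,\sigma(f)^2)$.
\end{propos}

\begin{proof}
Put $\sigma_N=\|Z_N\|$. Fix $\ell$ and let $N\to\infty$. Then
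$\|Z_{N,\ell}\|=(M\ell/N)^{d/2}\sigma_\ell\to\sigma_\ell$, and
$Z_{N,\ell}\to\mathcal N(0,\sigma_\ell^2)$ in distribution by the CLT for iid
variables. The first fact gives
$\limsup_N|\sigma_N-\sigma_\ell|\le\varepsilon_\ell$. By Lemma \ref{cut},
$(\sigma_N)$ is therefore a Cauchy sequence. The second fact, with the
inequality $|e^{iu}-e^{iv}|\le|u-v|$, gives
$$\limsup_{N\to\infty}\Big|\E[e^{i\theta Z_N}]-e^{-\theta^2\sigma_\ell^2/2}\Big|
\le|\theta|\,\varepsilon_\ell\qquad(\theta\in\R).$$
Letting $\ell\to\infty$ yields
$\E[e^{i\theta Z_N}]\to e^{-\theta^2\sigma(f)^2/2}$ for every $\theta$.
\end{proof}

\section{Non-degenerate and degenerate cases}

We first bound $\sigma(f)$ from below in terms of the leading coefficient of
$f$.

\begin{propos}\label{lower}
We have $\sigma(f)^2\ge f_m^2\,h$, where $h$ is given by
$$\begin{array}{c|cccccc}
m&1&2&3&5&4,6,8,\dots&7,9,11,\dots\\ \hline
h&h_1&h_2&h_3&h_1h_2&h_1^2&h_1^3
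\end{array}$$
\end{propos}

\begin{proof}
Let $e=(1,0,\dots,0)$. Define an integer $r\ge0$ and a list of $m-2r$ sites as
follows:
$$\begin{array}{ll}
(0)&\text{if $m=1$, with $r=0$},\\
(0,\ re)&\text{if $m=2r+2$},\\
(0,\ \lfloor r/2\rfloor e,\ re)&\text{if $m=2r+3$}.
\end{array}$$
Let $\alpha_n$ be the number of times $n$ occurs in the list. Repetitions occur
only for $m=2,3,5$, where the lists are $(0,0)$, $(0,0,0)$ and $(0,0,e)$. Thus
$h=\prod_nh_{\alpha_n}$ in every case. We may assume $h>0$.

Take $N>r$. For each of the $(N-r)N^{d-1}$ sites $u$ with $u,u+re\in Q_N$, put
$$\Phi_u=\prod_np_{\alpha_n}(X_{u+n}).$$
By independence, $\E[\Phi_u]=0$ and $\|\Phi_u\|^2=h$. The $\Phi_u$ are pairwise
orthogonal, because two distinct translates of $\alpha$ differ at some site,
and the $p_j$ are pairwise orthogonal.

Let $y$ be a closed path in $Q_N$ of length at most $m$. By independence and
\eqref{orth}, $\E[\Phi_uX^{\beta(y)}]=0$ unless
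\begin{equation}\label{dominates}
\beta_{u+n}(y)\ge\alpha_n\quad\text{for all }n.
\end{equation}
A path satisfying \eqref{dominates} has at least $m-2r$ stays. It is closed and
visits both $u$ and $u+re$, so it also has at least $2r$ jumps. Hence its
length is exactly $m$, and equality holds in \eqref{dominates} for all $n$. By
\eqref{orth} we then have $\E[\Phi_uX^{\beta(y)}]=h$. There is at least one
such path: go straight from $u$ to $u+re$, making the required stays on the
way, and come straight back.

Summing over $y$ in \eqref{paths}, we see that $\E[\Phi_uS(Q_N)]$ is a positive
integer multiple of $f_mh$. Bessel's inequality gives
$$\|S(Q_N)\|^2\ge\sum_u\frac{\E[\Phi_uS(Q_N)]^2}{\|\Phi_u\|^2}
\ge(N-r)N^{d-1}f_m^2\,h.$$
Divide by $N^d$ and let $N\to\infty$.
\end{proof}

Next we exhibit a degenerate polynomial in each degree that this bound leaves
open.

\begin{propos}\label{null}
If $\supp\rho=\{a,b\}$, then $\sigma(g_2)=\sigma(g_3)=\sigma(g_5)=0$. If
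$\supp\rho=\{a,b,c\}$, then $\sigma(\widetilde g_3)=0$.
\end{propos}

\begin{proof}
In this proof $H$, $\Delta$ and $V$ denote the restrictions to $Q_N$. Write
$A\approx B$ if $\Var(A-B)=O(N^{d-1})$. This equivalence relation respects
linear combinations, and $\Tr g(H)\approx0$ implies $\sigma(g)=0$.

We use two facts. First, a closed path has an even number of jumps. So a
product of diagonal matrices and an odd number of factors $\Delta$, in any
order, has trace zero. Second, for every constant $s$,
\begin{equation}\label{bulk}
\Tr\big(\Delta^j(V-s)\big)=\sum_{n\in Q_N}(\Delta^j)_{n,n}(X_n-s)
\approx\mu_j\Tr(V-s),
\end{equation}
where $\mu_j$ counts the closed paths in $\Z^d$ from $0$ with $j$ jumps and no
stays. Indeed, the $X_n$ are iid, and $0\le(\Delta^j)_{n,n}\le\mu_j$, with
equality on the right for all but $O(N^{d-1})$ sites. We have $\mu_2=2d$. A
closed path of four jumps uses one axis or two, so
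$\mu_4=\binom42d+4!\binom d2=12d^2-6d$.

\emph{Degrees $2$ and $3$.} By these facts,
\begin{align*}
\Tr H&=\Tr V,\\
\Tr H^2&=\Tr V^2+\Tr\Delta^2\approx\Tr V^2,\\
\Tr H^3&=\Tr V^3+3\Tr(\Delta^2V)\approx\Tr V^3+6d\Tr V.
\end{align*}
Hence $\Tr q(H)\approx\Tr q(V)$ for a quadratic $q$, and
$\Tr(q(H)-6dH)\approx\Tr q(V)$ for a monic cubic $q$. If $q$ vanishes on
$\supp\rho$, then $q(V)=0$ almost surely. This proves the claim for $g_2$,
$g_3$ and $\widetilde g_3$.

\emph{Degree $5$.} The diagonal matrix $W=V-t$ has entries $\pm w$, so $W^2$ is
the scalar $w^2$. Expand $(H-t)^5=(\Delta+W)^5$, keep the words with an even
number of factors $\Delta$, and group them by cyclic rotation:
\begin{align*}
\Tr(H-t)^5&=\Tr W^5+5\Tr(\Delta^2W^3)+5\Tr(\Delta W\Delta W^2)
+5\Tr(\Delta^4W)\\
&=w^4\Tr W+10w^2\Tr(\Delta^2W)+5\Tr(\Delta^4W)\\
&\approx(w^4+20dw^2+60d^2-30d)\Tr W.
\end{align*}
The last step is \eqref{bulk}. Since $\Tr W=\Tr(H-t)$, this says that
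$\Tr g_5(H)\approx0$.
\end{proof}

\begin{rem}\label{compare}
Up to additive constants, $g_2$, $g_3$ and $\widetilde g_3$ are the polynomials
so named in \cite{GW}, and $2(g_5-10t^2g_3+10t^3g_2)$ equals
\begin{multline*}
2x^5-5(a+b)x^4+\big[3(a^4+b^4)+8(a^3b+a^2b^2+ab^3)\\
+20d(a^2+b^2)+80dab-120d^2+60d\big]x.
\end{multline*}
This is the expression in Proposition 4.4 of the arXiv version of \cite{GW},
except that the term printed there as $100dab$ should be $80dab$. As a check,
take $d=1$ and $\{a,b\}=\{1,-1\}$, so that $g_5=x^5-51x$. The constant
potentials $\pm1$ on $\Z$ indeed give
$(H^5)_{0,0}=\pm(1+10\cdot2+5\cdot6)=\pm51$. The statement of
\cite[Theorem 1.1]{GW} is not affected.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
The convergence is Proposition \ref{clt}. Put $\sigma=0$ on constants. Since
$Z_N$ is linear in $f$, the function $\sigma(f)=\lim_N\|Z_N\|$ is a seminorm on
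$\R[x]$. Hence $\mathcal K=\{f:\sigma(f)=0\}$ is a linear subspace containing
the constants. We apply Proposition \ref{lower} together with \eqref{hpos}.
\begin{enumerate}
\item If $\supp\rho$ has at least four points, then $h_1,h_2,h_3>0$, so
$\mathcal K$ contains only constants.
\item If it has two points, then $h_1>0$, so a non-constant element of
$\mathcal K$ has degree $2$, $3$ or $5$.
\item If it has three points, then $h_1,h_2>0$, so a non-constant element of
$\mathcal K$ has degree $3$.
\end{enumerate}
In the last two cases, Proposition \ref{null} supplies a monic element of
$\mathcal K$ in each permitted degree. Given a non-constant $f\in\mathcal K$,
we can therefore lower its degree, without leaving $\mathcal K$, by subtracting
a multiple of one of them. Repeating this, we reach a constant. Thus
$\mathcal K=\spn_\R\{1,g_2,g_3,g_5\}$ for two points, and
$\mathcal K=\spn_\R\{1,\widetilde g_3\}$ for three.
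\end{proof}

\end{document}
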